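# An exact formula and a complete asymptotic expansion for the number of Git graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtiel and Pépin found the leading asymptotic term of the number $g_n$ of Git graphs with $n$ vertices. We show that $g_n$ is exactly a sum of two explicit real integrals. The first gives the asymptotic expansion of $g_n$ to all orders. The second is a relatively exponentially small, oscillating term, which we also expand to all orders. The expansion extends uniformly to general weights on the branch lengths. We also settle two points left open by Courtiel and Pépin: the true error terms for the number of free commits, and unimodality in the number of main commits.

## 1. Introduction

A *Git graph* consists of a directed path $v_1\to\dots\to v_k$ of *main commits* together with *feature branches*. A feature branch is a directed path from some $v_i$ to some $v_j$ with $i<j$, through $m\ge1$ new vertices. We call $m$ its *length*. Branches are internally disjoint, and at most one branch ends at each $v_j$. If none does, $v_j$ is *free*.

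Let $g_{n,k}$ count Git graphs with $n$ vertices and $k$ main commits, and let $g_n=\sum_k g_{n,k}$. For $n=1,2,\dots$ the values are $1,1,2,5,13,36,105,321,\dots$. Put
$$
\rho=\sqrt{n/2},\qquad \ell=\ln\rho,\qquad
A_n=\frac12\,\rho^{\,n}\exp\Big(-\frac n2+\rho(\ell+2)+\frac{\ell^2-6\ell+1}{8}\Big).
$$

### Previous results

Courtiel and Pépin [1] enumerated these graphs, whose definition they attribute to Lecoq, and asked for the asymptotics of $g_n$. Their exact formula for $g_n$ is a double sum of Stirling numbers times binomial coefficients. The main theorem of their second paper [2] is, in our notation,
$$
g_n=A_n\big(1+\widetilde O(n^{-1/2})\big), \tag{1}
$$
where $\widetilde O$ hides an unspecified power of $\ln n$. To my knowledge this is the best previous result. Its proof estimates $g_{n,k}$ by the saddle-point method and then sums over $k$.

The paper [2] also gives separate Gaussian limit laws for the numbers of main commits and of free commits. It gives the mean and variance of the latter up to $\widetilde O(n^{1/4})$, and predicts that the true errors are $\widetilde O(1)$ [2, §5.2]. It leaves open the unimodality of $k\mapsto g_{n,k}$ [2, §4.6].

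### New results

For real $s\notin[0,1]$, define
$$
W(s)=\frac{\big(s(s-1)\big)^{s}\,e^{-s(s-1)}}{\Gamma(s+1)} .
$$

**Theorem 1 (exact formula).** *For every $n\ge2$,*
$$
g_n=I_n^++(-1)^nI_n^-,\qquad
I_n^+=\int_1^\infty s^{n-1}W(s)\,ds,\qquad
I_n^-=\int_0^\infty s^{n-1}W(-s)\,ds .
$$

To state the expansion, let $d_i=\frac1{i+1}+\frac{B_{i+1}}{i(i+1)}$, where the $B_i$ are the Bernoulli numbers. For $j\ge1$ set
$$
H_j(t)=(-1)^{j+1}\Big(\frac{2t^{j+2}}{j+2}+\frac{t^{j+1}}{j(j+1)}-\frac{3t^j}{2j}\Big)-\sum_{i=1}^j d_i\binom{j-1}{i-1}(-t)^{j-i}. \tag{2}
$$
Let $T$ be a normal variable with mean $(\ell+3)/4$ and variance $1/4$. Define $P_j\in\mathbb Q[\ell]$ by the following identity of formal power series in $h$, with the expectation taken coefficientwise:
$$
\sum_{j\ge0}P_j(\ell)h^j=\mathbb E\exp\Big(\sum_{j\ge1}H_j(T)h^j\Big). \tag{3}
$$

**Theorem 2 (complete asymptotics).** *Fix $M\ge1$.*

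**(a)** *Both $g_n$ and $I_n^+$ equal*
$$
A_n\Big(\sum_{j<M}\frac{P_j(\ell)}{\rho^{j}}+O\big(\ell^{3M}\rho^{-M}\big)\Big).
$$
*The polynomial $P_j$ has degree $3j$ and leading coefficient $1/(96^jj!)$. We have $P_0=1$ and*
$$
P_1=\frac{\ell^3+12\ell^2+21\ell-62}{96},\qquad
P_2=\frac{P_1^2}{2}+\frac{2\ell^3+15\ell^2+68\ell+93}{384}.
$$

**(b)** *With $\theta_n=\pi\big(\frac{\ell-1}{4}-\rho\big)$,*
$$
I_n^-=2e^{-\pi^2/8}A_n\,e^{-2\rho(\ell+2)}\Big(\operatorname{Im}\Big[e^{i\theta_n}\sum_{j<M}\frac{P_j(\ell+i\pi)}{(-\rho)^j}\Big]+O\big(\ell^{3M}\rho^{-M}\big)\Big).
$$

The case $M=1$ of (a) contains (1). The case $M=2$ shows that the relative error in (1) has exact order $(\ln n)^3/\sqrt n$.

The single positive integral $I_n^+$ approximates $g_n$ far better than any truncation of the series. Since $\theta_n\to-\infty$ with steps tending to $0$, part (b) gives its precise accuracy:
$$
\limsup_{n\to\infty}\ \exp\Big(\sqrt{\tfrac n2}\,\ln\tfrac n2+2\sqrt{2n}\Big)\,\Big|\frac{g_n}{I_n^+}-1\Big|=2e^{-\pi^2/8}.
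$$

Next, give each branch of length $m$ a real weight $w_m$, and give a graph the product of the weights of its branches. Let $g_n(w)$ be the total weight of the graphs of size $n$. For $\Lambda\ge1$, call $w$ *$\Lambda$-admissible* if $w_1\ge1/\Lambda$ and $|w_m|\le\Lambda^m$ for all $m$. For example, this allows the lengths to be restricted to any set containing $1$. Write
$$
w(z)=\sum_{m\ge1}w_mz^m,\qquad c(z)=\frac{z}{w(z)}=\sum_{j\ge0}c_jz^j,\qquad b(L)=c_0(L+2)-c_1,
$$
$$
\mathcal A(r,L)=\frac12|r|^{n-1/2}\exp\Big(-\frac n2+r\big(b(L)-c_0\big)+c_1(L+1)-c_2+\frac{b(L)^2}{8c_0}\Big).
$$
In the weighted setting, $\rho=\sqrt{n/(2c_0)}$ and $\ell=\ln\rho$. The unweighted case is $c(z)=1-z$, and there $\mathcal A(\rho,\ell)=A_n$.

**Theorem 3 (general weights).** *There are polynomials $P^w_j$ of degree at most $3j$, with $P_0^w=1$ and coefficients in $\mathbb Q[c_0^{\pm1},c_1,c_2,\dots]$, such that for fixed $M$ and $\Lambda$,*
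$$
g_n(w)=\mathcal A(\rho,\ell)\Big(\sum_{j<M}\frac{P_j^w(\ell)}{\rho^j}+O\big(\ell^{3M}\rho^{-M}\big)\Big),
$$
*uniformly over all $\Lambda$-admissible $w$.*

In a uniform random Git graph of size $n$, let $K_n$ be the number of main commits and $F_n$ the number of free commits. Let $X_n$ be the sum over all branches of (length $-\,1$).

**Theorem 4 (random Git graphs).** *Let $\rho=\sqrt{n/2}$ and $\ell=\ln\rho$.*

**(a)** *Up to errors $O(\ell^3/\rho)$,*
$$
\begin{aligned}
\mathbb EF_n&=\rho\ell+\frac{\ell^2+5}{4},&
\operatorname{Var}F_n&=\rho(\ell-1)+\frac{2\ell^2+\ell+5}{4},\\
\mathbb EK_n&=\frac n2+\frac{\rho(\ell-1)}2+\frac{\ell^2+3\ell+6}{8},\quad&
\operatorname{Var}K_n&=\frac{\rho\ell}{4}+\frac{2\ell^2+4\ell+3}{16}.
\end{aligned}
$$

**(b)** *The pair $\big((F_n-\rho\ell)/\sqrt{\rho\ell},\ (X_n-\rho)/\sqrt\rho\big)$ converges in law to a pair of independent standard normal variables.*

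**(c)** *The number of branches of length $3$ converges in law to $\mathrm{Poisson}(1)$. The longest branch has length $2$ with probability tending to $e^{-1}$, and length $3$ with probability tending to $1-e^{-1}$.*

Part (a) proves and sharpens the prediction of [2, §5.2].

**Theorem 5 (log-concavity).** *For all $3\le k\le n-1$, we have $g_{n,k}^2>g_{n,k-1}\,g_{n,k+1}$. Hence $k\mapsto g_{n,k}$ is unimodal for every $n$.*

### Method

We sum over $k$ first, by Borel summation, and recover $g_n$ from the jump of the sum across the real axis. The Borel transform involved is the closed-form generating function found in [1]. Recovering the coefficients of a divergent series from such a jump is the dispersion-relation idea used by Bender and Wu [3].

Our Borel sum is an incomplete gamma function, up to an elementary factor. Nemes [4] studied late coefficients for that function when its two arguments are proportional. Here one argument is quadratic in the other. We use no results from [1–4] without proof.

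## 2. The exact formula

We work with $\Lambda$-admissible weights. The function $c$ is holomorphic, bounded, and bounded away from $0$ on a disc around the origin. The radius and the bounds depend only on $\Lambda$. For large $|s|$ put
$$
a=a(s)=s\,c(1/s),\qquad x=x(s)=s\,a(s).
$$
In the unweighted case $a=s-1$ and $x=s(s-1)$, for all $s$.

The commit $v_{j+1}$ is either free, or ends a branch with one of $j$ possible starting points. So, as in [2, §4.1],
$$
\sum_n g_n(w)z^n=\sum_{k\ge0}G_k(z),\qquad G_k(z)=z^k\prod_{j=0}^{k-1}\big(1+jw(z)\big), \tag{4}
$$
as formal power series. With $(a)_k=a(a+1)\cdots(a+k-1)$, we have $G_k(1/s)=(a)_k/x^k$.

### 2.1 The Borel sum

In this subsection $a$ and $x$ are independent variables. For $a\in\mathbb C$ and $x\in\mathbb C\setminus[0,\infty)$, define the holomorphic function
$$
\Phi(a,x)=\int_0^\infty e^{-t}(1-t/x)^{-a}\,dt,
$$
using the principal branch. For $x\ne0$ with $\pm\operatorname{Im}x\ge0$, let $\Phi_\pm(a,x)$ be the same integral along the ray $\arg t=\mp\pi/4$.

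**Lemma 6.** *The functions $\Phi_\pm$ are continuous, are entire in $a$, and agree with $\Phi$ when $x\notin[0,\infty)$. Moreover:*

1. *If $N\ge0$ and $|a+N|\le|x|/4$, then*
$$
\Big|\Phi_\pm(a,x)-\sum_{k<N}\frac{(a)_k}{x^k}\Big|\le3\,\Big|\frac{(a)_N}{x^N}\Big| .
$$
2. *For $|a|\le2$ and $0<|x|\le1$, we have $\Phi_\pm(a,x)=O(|x|^{-|a|})$ uniformly.*
3. *For $x>0$, we have $\Phi_+(a,x)-\Phi_-(a,x)=-2\pi i\,x^ae^{-x}/\Gamma(a)$.*

*Proof.* On the ray of integration, $t/x$ makes an angle of at least $\pi/4$ with the positive real axis. Hence $1-t/x\notin(-\infty,0]$, and
$$
|1-t/x|\ge 1/\sqrt2,\qquad |\log(1-t/x)|\le\sqrt2\,|t/x|. \tag{5}
$$
The second bound follows from the first by integrating the derivative of the logarithm along the ray. Also
$$
|(1-t/x)^{-a}|\le e^{\pi|a|}\,|1-t/x|^{-\operatorname{Re}a}, \tag{6}
$$
which grows at most polynomially in $|t|$, while $|e^{-t}|=e^{-|t|/\sqrt2}$. This gives continuity, and analyticity in $a$.

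If $x\notin[0,\infty)$, then $t/x$ is never positive for $t$ in the sector between the ray and the positive axis. Rotating the ray therefore gives $\Phi_\pm=\Phi$.

Integration by parts gives $\Phi_\pm(a,x)=1+\frac ax\Phi_\pm(a+1,x)$. So the difference in item 1 equals $(a)_Nx^{-N}\Phi_\pm(a+N,x)$. By (5),
$$
|\Phi_\pm(a+N,x)|\le\int_0^\infty e^{-\tau/\sqrt2+\sqrt2\,\tau/4}\,d\tau=2\sqrt2<3 .
$$

Item 2 follows from (6) and $1/\sqrt2\le|1-t/x|\le(1+|t|)/|x|$.

For item 3, first take $a<0$ real. We have $\Phi_\pm(a,x)=\lim_{\delta\downarrow0}\Phi(a,x\pm i\delta)$. For $t>x$, the argument of $1-t/(x\pm i\delta)$ tends to $\pm\pi$. By dominated convergence,
$$
\Phi_+-\Phi_-=-2i\sin(\pi a)\int_x^\infty e^{-t}(t/x-1)^{-a}dt=-2i\sin(\pi a)\,\Gamma(1-a)\,x^ae^{-x}.
$$
The reflection formula gives the claim for $a<0$. Both sides of the claim are entire in $a$, so it holds for all $a$. ∎

Now set $f(s)=\Phi(a(s),x(s))$. As $s\to\infty$, we have $a/x=1/s\to0$ and $x\to\infty$. Fix $n$. Lemma 6(1) with $N=n+1$, together with (4), gives
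$$
f(s)=\sum_{j\le n}g_j(w)s^{-j}+O(|s|^{-n-1}),
$$
uniformly wherever $f$ is defined. We check below that this includes all large nonreal $s$. Consequently
$$
g_n(w)=\lim_{Y\to\infty}\frac1{2\pi i}\oint_{|s|=Y}s^{n-1}f(s)\,ds. \tag{7}
$$

### 2.2 Proof of Theorem 1

Here $x=(s-\frac12)^2-\frac14$. Thus $x\in[0,\infty)$ exactly when $s\in(-\infty,0]\cup[1,\infty)$, and $f$ is holomorphic off these two half-lines.

We have $\operatorname{Im}x=(2\operatorname{Re}s-1)\operatorname{Im}s$. By Lemma 6, $f$ has continuous boundary values from both sides at every real $s\notin[0,1]$, and
$$
f(s+i0)-f(s-i0)=-2\pi i\operatorname{sgn}(s)\,\frac{x^ae^{-x}}{\Gamma(a)}. \tag{8}
$$
The last fraction is $W(s)$, because $\Gamma(s+1)=s(s-1)\Gamma(s-1)$.

Remove discs of radius $\delta$ around $0$ and $1$ from the disc $|s|<Y$. Apply Cauchy's theorem to $s^{n-1}f(s)$ on the upper and lower halves of what remains, and add the results. The integrals over $(\delta,1-\delta)$ cancel.

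By Lemma 6(2), $f(s)=O(|s|^{-3/2})$ near $0$, and $f(s)=O(|s-1|^{-1/2})$ near $1$. Since $n\ge2$, the two small circles contribute $O(\delta^{1/2})$. Letting $\delta\to0$ and using (8), we obtain
$$
\frac1{2\pi i}\oint_{|s|=Y}s^{n-1}f(s)\,ds=\int_1^Ys^{n-1}W(s)\,ds-\int_{-Y}^0s^{n-1}W(s)\,ds .
$$
The function $W$ is bounded near $0$ and $1$. By Stirling's formula and the reflection formula, it is $O(e^{-s^2/2})$ as $s\to\pm\infty$. Let $Y\to\infty$, use (7), and replace $s$ by $-s$ in the last integral. ∎

### 2.3 General weights

For general $w$, define $W(s)=x^ae^{-x}/\Gamma(a)$ for real $s$ of large absolute value.

**Lemma 7.** *For every sufficiently large $R$, depending only on $\Lambda$, and every $n\ge1$,*
$$
\big|g_n(w)-J_n^+-(-1)^nJ_n^-\big|\le3R^n,\qquad\text{where}\quad J_n^\pm=\int_R^\infty s^{n-1}W(\pm s)\,ds .
$$

*Proof.* For large $|s|$ write $x=\varphi(s)^2$, where
$$
\varphi(s)=s\sqrt{c(1/s)}=\sqrt{c_0}\,s+\sum_{j\ge0}\varphi_js^{-j}
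$$
and the $\varphi_j$ are real. Since $|\operatorname{Im}s^{-j}|\le j|s|^{-j-1}|\operatorname{Im}s|$, we have
$$
\operatorname{Im}\varphi(s)=\big(\sqrt{c_0}+O(|s|^{-2})\big)\operatorname{Im}s .
$$
So for $|s|\ge R$, we have $x\in[0,\infty)$ exactly when $s$ is real. Near a real point $s_0$, the number $\operatorname{Im}x=2\operatorname{Re}\varphi\operatorname{Im}\varphi$ has the sign of $s_0\operatorname{Im}s$. Hence (8) holds for real $s$ with $|s|\ge R$.

Apply Cauchy's theorem to the two halves of the annulus $R<|s|<Y$ and use (7). If $R\ge4$, Lemma 6(1) with $N=0$ gives $|f|\le3$ on $|s|=R$. The inner circle therefore contributes at most $3R^n$. ∎

## 3. Expansion of the integrals

In this section, implied constants depend only on $\Lambda$ and $M$. Fix $R\ge4$ as in Lemma 7, large enough that $\frac12\le a(s)/(c_0s)\le2$ for real $s$ with $|s|\ge R$.

For $y>0$ define $S(y)$ by $\Gamma(y)=\sqrt{2\pi/y}\,(y/e)^ye^{S(y)}$, and put $S(-y)=-S(y)$. Stirling's series [5, §5.11] is the asymptotic expansion
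$$
S(y)\sim\sum_{i\ge1}\frac{B_{i+1}}{i(i+1)}\,y^{-i}\qquad(y\to\pm\infty).
$$
Put
$$
V(s)=\sqrt{\frac{|a|}{2\pi}}\,\exp\big(a(\ln|s|+1)-x-S(a)\big).
$$
We have $x/|a|=|s|$. Using also the reflection formula when $s<0$, we get
$$
W(s)=V(s)\quad(s\ge R),\qquad W(s)=2\operatorname{Im}\big(e^{i\pi a}V(s)\big)\quad(s\le-R). \tag{9}
$$
The next lemma treats both half-lines at once.

**Lemma 8.** *There are polynomials $P_j^w$ of the form described in Theorem 3 with the following property. For $\varepsilon=\pm1$, $r=\varepsilon\rho$ and $L\in\{\ell,\ell+i\pi\}$,*
$$
\int_{\varepsilon s\ge R}|s|^{n-1}V(s)\,e^{(L-\ell)a}\,ds=\mathcal A(r,L)\Big(\sum_{j<M}\frac{P_j^w(L)}{r^j}+O\big(\ell^{3M}\rho^{-M}\big)\Big).
$$

*Proof.* **Step 1: an exact factorization.** Write
$$
s=r+t,\qquad h=1/r,\qquad \lambda=\ln(s/r)=\ln(1+ht).
$$
Also write $a=c_0s+c_1+\alpha$, where $\alpha=\sum_{j\ge2}c_js^{1-j}$. The integrand equals $\rho^{n-1/2}\sqrt{c_0/2\pi}$ times the exponential of
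$$
(n-1)\lambda+\tfrac12\ln\frac{a}{c_0r}+a(L+1)+a\lambda-x-S(a).
$$
Since $n=2c_0r^2$,
$$
\begin{aligned}
n\lambda&=2c_0rt-c_0t^2+2c_0r^2\big(\lambda-ht+\tfrac12h^2t^2\big),\\
-x&=-\tfrac n2-2c_0rt-c_0t^2-c_1r-c_1t-c_2-(s\alpha-c_2),\\
a(L+1)&=(c_0r+c_1)(L+1)+c_0(L+1)t+(L+1)\alpha .
\end{aligned}
$$
Hence the integrand is exactly $\mathcal A(r,L)\,\gamma_L(t)\,e^{H}$, where
$$
\gamma_L(t)=\sqrt{\frac{2c_0}{\pi}}\exp\Big(-2c_0\Big(t-\frac{b(L)}{4c_0}\Big)^2\Big)
$$
and
$$
\begin{aligned}
H={}&2c_0r^2\big(\lambda-ht+\tfrac12h^2t^2\big)+(a\lambda-c_0t)\\
&-\lambda+\tfrac12\ln\frac a{c_0r}-S(a)+(L+1)\alpha-(s\alpha-c_2).
\end{aligned}\tag{10}
$$
Here $\gamma_\ell$ is a normal density with mean $O(\ell)$ and variance $1/(4c_0)$. Moreover $|\gamma_L|\le e^{c_0\pi^2/8}\gamma_\ell$.

**Step 2: the tails.** We bound $\operatorname{Re}H$ on the whole range $\varepsilon s\ge R$.

- Since $\lambda\le ht$, the first term of (10) is at most $c_0t^2$.
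- Since $|s|$ and $|r|$ are at least $1$ and differ by $|t|$, we have $|\lambda|\le\ln(1+|t|)$.
- For $y>0$ we have $y|\ln y|\le|y-1|(1+|\ln y|)$. Taking $y=s/r$ gives $|s\lambda|\le|t|(1+|\lambda|)$. This controls $a\lambda$, because $a=O(|s|)$.
- We have $\ln(a/(c_0r))=\lambda+O(1)$, and $S(a)$, $\alpha$ and $s\alpha$ are all $O(1)$.

Therefore
$$
\operatorname{Re}H\le c_0t^2+O\big(\ell+(1+|t|)\ln(2+|t|)\big).
$$
For large $n$ and $|t|\ge\rho^{1/4}$, it follows that $|\gamma_Le^H|\le e^{-c_0t^2/2}$. The integral of $\gamma_Le^H$ over this range is smaller than every power of $1/\rho$.

**Step 3: the central range.** Let $|t|\le\rho^{1/4}$ and $\tau=1+|t|+\ell$. We have
$$
2c_0r^2\big(\lambda-ht+\tfrac12h^2t^2\big)=2c_0\sum_{j\ge1}\frac{(-1)^{j+1}t^{j+2}}{j+2}h^j,\qquad
s\lambda-t=\sum_{j\ge1}\frac{(-1)^{j+1}t^{j+1}}{j(j+1)}h^j, \tag{11}
$$
and $a\lambda-c_0t=c_0(s\lambda-t)+(c_1+\alpha)\lambda$.

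Since $1/s=h/(1+ht)$, all the remaining terms of (10) expand in powers of $h$ and $ht$, without constant term. Their coefficients are at most linear in $L$. These expansions are convergent Taylor series, except for $S(a)$, where we use Stirling's series. Thus
$$
H=\sum_{1\le j<M}H_j^w(t,L)h^j+O\big(\tau^{M+2}|h|^M\big).
$$
Here $H_j^w$ is a polynomial in $(t,L)$ of total degree at most $j+2$, with coefficients in $\mathbb Q[c_0^{\pm1},c_1,c_2,\dots]$. It does not depend on $\varepsilon$.

Define $Q_j$ by the formal identity $\sum_jQ_j(t,L)h^j=\exp\big(\sum_{j\ge1}H_j^wh^j\big)$. Since $j+2\le3j$ for $j\geq 1$, the polynomial $Q_j$ has total degree at most $3j$. Also $\tau^3|h|=O(\rho^{-1/4})$, so
$$
e^H=\sum_{j<M}Q_j(t,L)h^j+O\big(\tau^{3M}|h|^M\big).
$$

Integrate this against $\gamma_L$. The remainder contributes $O(\ell^{3M}\rho^{-M})$. Extending the integrals of $Q_j\gamma_L$ to all of $\mathbb R$ costs less than every power of $1/\rho$. The claimed expansion therefore holds with
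$$
P_j^w(L)=\int_{\mathbb R}Q_j(t,L)\,\gamma_L(t)\,dt .
$$
For real $L$, the formulas for Gaussian moments show that this is a polynomial of the stated form. The integral is entire in $L$, so it equals the same polynomial for complex $L$. ∎

**Proof of Theorem 3.** By (9) and Lemma 8,
$$
\begin{aligned}
J_n^+&=\mathcal A(\rho,\ell)\Big(\sum_{j<M}\frac{P^w_j(\ell)}{\rho^j}+O(\ell^{3M}\rho^{-M})\Big),\\
J_n^-&=2\operatorname{Im}\Big[\mathcal A(-\rho,\ell+i\pi)\Big(\sum_{j<M}\frac{P^w_j(\ell+i\pi)}{(-\rho)^j}+O(\ell^{3M}\rho^{-M})\Big)\Big].
\end{aligned}\tag{12}
$$
We have $|\mathcal A(-\rho,\ell+i\pi)|/\mathcal A(\rho,\ell)=\exp(-2c_0\rho\ell+O(\rho))$, which is smaller than every power of $1/\rho$. Both values of $|\mathcal A|$ are $\exp(\frac n2\ln n+O(n))$, so an error $O(R^n)$ is absorbed by either remainder in (12). Lemma 7 completes the proof. ∎

**Proof of Theorem 2.** Take $c(z)=1-z$, so that $a=s-1$, $\alpha=0$ and $b(L)=L+3$. The identity $\Gamma(s)=(s-1)\Gamma(s-1)$ gives
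$$
\tfrac12\ln(1-1/s)-S(s-1)=s\ln(1-1/s)+1-S(s)\sim-\sum_{i\ge1}d_is^{-i}\qquad(s\to+\infty).
$$
Hence (10) has the expansion
$$
2r^2\big(\lambda-ht+\tfrac12h^2t^2\big)+(s\lambda-t)-\tfrac32\lambda-\sum_{i\ge1}d_i\frac{h^i}{(1+ht)^i}.
$$
By (11), its coefficient of $h^j$ is (2). Thus $P_j^w=P_j$.

We have $I_n^\pm=J_n^\pm+O(R^n)$, and direct substitution gives
$$
\mathcal A(-\rho,\ell+i\pi)=A_n\exp\big(-2\rho(\ell+2)-\pi^2/8+i\theta_n\big).
$$
So Theorem 3 and (12) give the expansions in (a) and (b).

The only term of degree $3j$ in $Q_j$ comes from $H_1^j/j!$ and equals $(2t^3/3)^j/j!$. This gives the degree and leading coefficient of $P_j$.

Finally,
$$
H_1=\tfrac23t^3+\tfrac12t^2-\tfrac32t-\tfrac7{12},\qquad
H_2=-\tfrac12t^4-\tfrac16t^3+\tfrac34t^2+\tfrac7{12}t-\tfrac13 .
$$
With $\mu=(\ell+3)/4$, the moments of $T$ give
$$
\begin{aligned}
\mathbb EH_1(T)&=\tfrac23\mu^3+\tfrac12\mu^2-\mu-\tfrac{11}{24},\\
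\mathbb EH_2(T)&=-\tfrac12\mu^4-\tfrac16\mu^3+\tfrac{11}{24}\mu-\tfrac{23}{96},\\
\operatorname{Var}H_1(T)&=\mu^4+\mu^3-\tfrac14\mu^2-\tfrac14\mu+\tfrac{31}{96}.
\end{aligned}
$$
By (3), $P_1=\mathbb EH_1(T)$ and
$$
P_2-\tfrac12P_1^2=\mathbb EH_2(T)+\tfrac12\operatorname{Var}H_1(T)=\tfrac13\mu^3-\tfrac18\mu^2+\tfrac13\mu-\tfrac5{64}.
$$
Substituting for $\mu$ gives the stated formulas. ∎

## 4. Proof of Theorem 4

In this section $\rho=\sqrt{n/2}$ and $\ell=\ln\rho$. If a graph has $N$ branches, then $F=K-N$ and $n=K+N+X$. Hence
$$
F=n-2N-X,\qquad K=\tfrac12(n+F-X). \tag{13}
$$

Let $Z_n(\xi,\eta)=g_n\,\mathbb E\,e^{\xi F_n+\eta X_n}$, and write $p=e^\xi$, $q=e^\eta$. By (13), $Z_n=p^ng_n(w)$ with $w_m=p^{-2}(q/p)^{m-1}$. For these weights $c(z)=p^2-pqz$, and the parameters $\rho,\ell$ of Theorem 3 become $\rho/p$ and $\ell-\xi$.

For real $|\xi|,|\eta|\le1$, the weights are admissible with a common $\Lambda$. Taking logarithms in Theorem 3 gives, uniformly on this square,
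$$
\ln Z_n=C_n+\Psi+\sum_{1\le j<M}U_j\rho^{-j}+E_M,\qquad E_M=O(\ell^{3M}\rho^{-M}). \tag{14}
$$
Here $C_n$ does not depend on $(\xi,\eta)$. Each $U_j$ is a polynomial in $\ell$ of degree at most $3j$, whose coefficients are smooth functions of $(\xi,\eta)$. The main term is
$$
\Psi=\rho\big(e^\eta+e^\xi(\ell+1-\xi)\big)-e^{\xi+\eta}(\ell+1-\xi)+\frac\xi2+\frac{\big(e^\eta+e^\xi(\ell+2-\xi)\big)^2}{8}.
$$

Because (14) holds to all orders, it can be differentiated, as follows. Fix $\nu\ge1$. The derivatives of $\ln Z_n$ of order $\nu+1$ are joint cumulants of $F_n$ and $X_n$ under a tilted probability measure. These variables lie in $[0,n]$, so the derivatives are $O(n^{\nu+1})$ on the square. The explicit terms of (14) satisfy the same bound, and hence so does $E_M$.

A derivative of $E_M$ of order $\nu$ at the origin therefore differs by $O(\delta n^{\nu+1})$ from the corresponding difference quotient with step $\delta$. That quotient is $O(\delta^{-\nu}\ell^{3M}\rho^{-M})$. Take $\delta=n^{-\nu-2}$, and then take $M$ large. Both quantities become $O(1/n)$.

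Thus, for fixed $i+j\ge1$, the joint cumulants of $(F_n,X_n)$ satisfy
$$
\kappa_{i,j}=\partial_\xi^i\partial_\eta^j\Psi(0,0)+O(\ell^3/\rho). \tag{15}
$$

**(a)** Formula (15) gives the stated mean and variance of $F_n$. With the same error, it gives
$$
\mathbb EX_n=\rho-\frac{3\ell+1}4,\qquad \operatorname{Var}X_n=\rho-\frac{3\ell}4,\qquad \operatorname{Cov}(F_n,X_n)=\frac{1-3\ell}4 .
$$
The formulas for $K_n$ follow from (13).

**(b)** For $i,j\ge1$, formula (15) gives
$$
\kappa_{i,0}=\rho(\ell+1-i)+O(\ell^2),\qquad \kappa_{0,j}=\rho+O(\ell^2),\qquad \kappa_{i,j}=O(\ell^2).
$$
So all cumulants of the normalized pair converge to those of two independent standard normal variables. The method of moments gives convergence in law.

**(c)** Take $w(z)=z+z^2+yz^3$ with $y\in[0,1]$. Then $c_0=1$, $c_1=-1$ and $c_2=1-y$, so Theorem 3 gives
$$
g_n(w)/g_n\to e^{y-1}.
$$
The case $y=1$ shows that, with probability tending to $1$, no branch has length $4$ or more. The probability generating function of the number of branches of length $3$ therefore tends to $e^{y-1}$. This is the Poisson limit.

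By (b), $X_n>0$ with probability tending to $1$, and then some branch has length at least $2$. The claim about the longest branch follows. ∎

## 5. Proof of Theorem 5

Put $m=k-1$ and $d=n-k$. For $d\ge1$ and $i\ge0$,
$$
[z^d]\Big(\frac z{1-z}\Big)^i=\binom{d-1}{d-i}=[y^d]\,y^i(1+y)^{d-1}.
$$
By (4) and linearity,
$$
g_{n,k}=[y^d]\,(1+y)^{d-1}\prod_{j=1}^m(1+jy)\qquad(d\ge1). \tag{16}
$$
In the theorem, $m\ge2$ and $d\ge1$.

If $d=1$, then $g_{n,k+1}=1$ and $g_{n,k}=\binom{m+1}2$. Formula (16) also gives $g_{n,k-1}\le\frac12\big(1+\binom m2\big)^2$. The inequality follows.

Now let $d\ge2$. Put
$$
\Pi(y)=(1+y)^{d-2}\prod_{j=1}^{m-1}(1+jy),\qquad u_i=[y^{d-1+i}]\,\Pi(y).
$$
The polynomial $\Pi$ has degree $D=d+m-3$, and $u_0>0$. By (16),
$$
\begin{aligned}
g_{n,k-1}&=[y^{d+1}]\,(1+y)^2\,\Pi=u_2+2u_1+u_0,\\
g_{n,k}&=[y^d]\,(1+y)(1+my)\,\Pi=u_1+(m+1)u_0+mu_{-1},\\
g_{n,k+1}&=[y^{d-1}]\,(1+my)\big(1+(m+1)y\big)\,\Pi=u_0+(2m+1)u_{-1}+m(m+1)u_{-2}.
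\end{aligned}
$$
Expanding, and grouping terms by the sum of their indices, we get
$$
\begin{aligned}
g_{n,k}^2-g_{n,k-1}g_{n,k+1}={}&\big[u_1^2-u_2u_0\big]+\big[2m\,u_1u_0-(2m+1)u_2u_{-1}\big]\\
&+\big[m(m+2)u_0^2-2(m+1)u_1u_{-1}-m(m+1)u_2u_{-2}\big]\\
&+\big[(2m^2-1)u_0u_{-1}-2m(m+1)u_1u_{-2}\big]\\
&+\big[m^2u_{-1}^2-m(m+1)u_0u_{-2}\big].
\end{aligned}\tag{17}
$$

Newton's inequalities [6, §2.22] state that the coefficients $e_j$ of a real-rooted polynomial of degree $D$ satisfy
$$
e_j^2\ge\Big(1+\frac1j\Big)\Big(1+\frac1{D-j}\Big)e_{j-1}e_{j+1}\qquad(0<j<D).
$$
Applied to $\Pi$, they show that the positive sequence $(D-j)!\,e_j$ is log-concave. Equivalently, $(m-2-i)!\,u_i$ is log-concave on $1-d\le i\le m-2$. Outside this range $u_i=0$.

In a positive log-concave sequence, the product of two terms does not decrease when their indices move closer together with the same sum. This yields
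$$
\begin{aligned}
u_2u_0&\le u_1^2, & u_2u_{-1}&\le\tfrac{m-2}{m-1}\,u_1u_0,\\
u_1u_{-1}&\le\tfrac{m-2}{m-1}\,u_0^2, & u_2u_{-2}&\le\tfrac{(m-2)(m-3)}{m(m-1)}\,u_0^2,\\
u_1u_{-2}&\le\tfrac{m-2}{m}\,u_0u_{-1},\qquad & u_0u_{-2}&\le\tfrac{m-1}{m}\,u_{-1}^2 .
\end{aligned}
$$
Every right side is nonnegative for integers $m\ge2$. So each inequality also holds when an index on its left side is out of range.

The five brackets in (17) are therefore at least
$$
0,\qquad \tfrac{m+2}{m-1}\,u_1u_0,\qquad (3m+2)u_0^2,\qquad (2m+3)u_0u_{-1},\qquad u_{-1}^2,
$$
respectively. All are nonnegative and the third is positive, which proves the strict inequality.

For $n\ge2$, we have $g_{n,k}>0$ exactly when $2\le k\le n$. Hence log-concavity implies unimodality. ∎
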